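# Inverse Scattering for Optical Fibers from Guided Modes

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the recovery of a compactly supported defect in the refractive index of an open wave guide in $\mathbb R^3$ when only guided modes are sent and received. For the scalar model with an arbitrary bounded, nonnegative core profile we prove that the reflection coefficients of the guided modes determine the defect, and so do the transmission coefficients. The defect may be large, absorbing, and at any distance from the core. For a generic profile a single off-diagonal coefficient, given on any interval of frequencies, is enough.

## §0. Introduction

Consider the Helmholtz equation
$$\Delta u+k^2\big(1+w(y)+p(y,z)\big)u=0,\qquad (y,z)\in\mathbb R^2\times\mathbb R. \tag{1}$$
Here $w\in L^\infty(\mathbb R^2)$ is nonnegative, compactly supported and not almost everywhere zero, and $p\in L^\infty(\mathbb R^3)$ is complex-valued and compactly supported. This is the scalar model of an optical fiber (cf. [SL]), and it also describes an acoustic guide embedded in a faster medium. The known function $w$ is the profile of the core, and $p$ is the defect that one wishes to find. We make no assumptions of smoothness, symmetry or smallness.

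An observer at the distant ends of the fiber has access only to the guided modes. At each frequency there are finitely many of these, and they decay exponentially away from the core. The defect also scatters energy into a continuum of radiation modes, which are neither excited nor measured by the observer at any frequency. We will show that the guided modes nevertheless determine $p$.

For *closed* wave guides the corresponding question was answered by Eskin, Ralston and Yamamoto [ERY], and for manifolds with cylindrical ends by Isozaki, Kurylev and Lassas [IKL]. See [CDIP] for recent work on slabs and [BNSV] for the reconstruction of small defects. In a closed guide the modes form a basis, and each of them propagates at high frequency. The technique of [ERY] and [IKL] is to continue each scattering coefficient analytically in the frequency, and so obtain the response to incident waves which cannot be produced physically. We use that technique too. In an open guide, however, the modes do not form a basis, and the main problem is to recover the missing continuum.

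The uniqueness theorems for open stratified media in [I] and [GR] use scattering data for unguided waves. Waagaard and Skaar [WS] recover coupling coefficients in multimode fibers from reflection data, within a model with finitely many modes and no radiation. For the direct problem see [N] and [EMQV]. We know of no earlier uniqueness theorem for a general $p$ in (1) from guided modes alone.

Our proof depends on the logarithmic behavior of two-dimensional bound states at a threshold, which was studied in [S], [KS] and [CDG]. Its last step is Calderón's argument for the linearized conductivity problem [C], and the genericity statement is proved by the method of [A] and [U].

## §1. Statement of results

We write $\mu=k^2$ and use the bilinear pairing $\langle f,g\rangle=\int fg$. After a dilation we may assume that $w$ is supported in $B=\{|y|<1\}$ and that the defects under consideration are supported in $\Omega=B\times(-1,1)$.

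For each $\mu>0$ the operator $-\Delta_y-\mu w$ on $L^2(\mathbb R^2)$ has finitely many negative eigenvalues. By Rellich's theorem ([K], Chapter VII) they can be arranged in analytic branches $-\gamma_j(\mu)^2$, $\gamma_j>0$, with real, orthonormal, analytic eigenfunctions $\phi_j(y,\mu)$. Since $(\gamma_j^2)'=\int w\phi_j^2>0$, the $j$-th branch exists on a half-line $(\mu_j,\infty)$, and $\gamma_j\to0$ as $\mu\to\mu_j$. The *cutoffs*
$$0=\mu_0<\mu_1\le\mu_2\le\dots\to\infty$$
are the values of $\mu$, repeated according to multiplicity, for which
$$\Delta_yu+\mu wu=0 \tag{2}$$
has nonzero bounded solutions in $\mathbb R^2$. This known fact will be checked in §2. The *guided modes* are
$$e_j(\mu)=\phi_j(y,\mu)e^{i\beta_jz},\qquad \beta_j=\sqrt{\mu+\gamma_j^2},\qquad \mu>\mu_j .$$

Let $G(\mu)=(-\Delta-\mu(1+w))^{-1}$ for $\operatorname{Im}\mu>0$, and define $G(\mu)$ for $\mu>0$ by limiting absorption. For $\mu>\mu_j$ outside a discrete set the equation $u=e_j+\mu G(\mu)pu$ has a unique solution. This is the solution of (1) with incident wave $e_j$. We will see that for $\mu>\mu_n$
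$$\int u(y,z)\phi_n(y,\mu)\,dy=\begin{cases}\delta_{nj}e^{i\beta_nz}+r_{nj}(\mu)e^{-i\beta_nz},& z<-1,\\ t_{nj}(\mu)e^{i\beta_nz},& z>1.\end{cases} \tag{3}$$
This defines the *reflection coefficients* $r_{nj}$ and the *transmission coefficients* $t_{nj}$. When we say that a coefficient is given on an interval, we mean any nonempty open interval on which it is defined.

**Theorem 1:** *For every profile $w$, the coefficients $r_{nj}$, $n,j\ge0$, each given on some interval, determine $p$. The same is true of the coefficients $t_{nj}$.*

In particular either matrix, given for all large $k$, determines $p$. Most fibers require far less. Consider the condition

**(G)** *For no $\mu>0$ does (2) have a nonzero solution which tends to zero at infinity.*

**Theorem 2:** *Assume (G), and fix any two indices $n\ne j$. Then the single function $r_{nj}$, given on some interval, determines $p$. The same is true of $t_{nj}$.*

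*If $O\subset\mathbb R^2$ is nonempty, bounded and open, then (G) holds for a dense $G_\delta$ set of the strictly positive functions $w\in C(\overline O)$, extended by zero.*

Some condition on $w$ is necessary in Theorem 2. Let $w$ be radial, and take finitely many modes, with angular harmonics of order at most $\ell$. Let $p$ be invariant under rotation by $2\pi/N$ about the axis, where $N>2\ell$. Then $p$ does not couple different angular harmonics of order at most $\ell$, so all rotations of $p$ have the same coefficients for these modes. Thus for a circular fiber no finite set of coefficients, and no bounded band of frequencies, suffices.

The plan of the proof is as follows. Near its cutoff a guided mode is an analytic function of variables built from $E=-\gamma^2$ and $\log\gamma$. On the other hand $G(\mu)$ has no singularity at a positive cutoff. Hence an identity between scattering coefficients survives when $E$ and $\log\gamma$ are allowed to vary independently (§2). This gives "generalized modes", which for $E>0$ are radiation modes. In §3 we show that the guided modes determine the scattering data for a complete family of generalized modes. In §4 we show that under (G) one coefficient does so. In §5 we let $\mu$ tend to zero and recover $p$.

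## §2. Continuation of the Guided Modes Past Cutoff

We begin with the direct problem.

**Lemma 1.** *As a compact operator on $L^2(\Omega)$, $G(\mu)$ extends holomorphically to a connected open set $\mathcal U\subset\mathbb C\setminus(-\infty,0]$ containing the upper half-plane and $(0,\infty)$. It is bounded as $\mu\to0$ in $0\le\arg\mu<\pi$.*

Proof: Let $R(\mu,E)=(-\Delta_y-\mu w-E)^{-1}$. This exists when $\operatorname{Im}\mu\ge0$ and $\operatorname{Im}E>0$. With $\hat f$ the Fourier transform in $z$, for $\operatorname{Im}\mu>0$ we have
$$G(\mu)f=\frac1{2\pi}\int_\Gamma e^{i\beta z}R(\mu,\mu-\beta^2)\hat f(\cdot,\beta)\,d\beta, \tag{4}$$
where at first $\Gamma=\mathbb R$. Restrict to $|\mu|<N$, and take $b^2>N(1+\|w\|_\infty)+1$. For real $|\beta|\ge b$ the resolvent is holomorphic in $|\mu|<N$ and is $O(\beta^{-2})$. Since $\hat f$ is entire, we may replace $[-b,b]$ by a path through the open second quadrant, the origin and the open fourth quadrant. We take it to lie on the line $e^{-i\pi/4}\mathbb R$ near the origin.

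Fix a real $\mu\in(0,N)$. For $\beta\in\Gamma\setminus\{0\}$ the number $\mu-\beta^2$ is not in the spectrum of $-\Delta_y-\mu w$, so $R$ is holomorphic in both variables near $(\mu,\mu-\beta^2)$. For $\beta=0$ we write, on $L^2(B)$,
$$R=(I-\mu R_0(E)w)^{-1}R_0(E),$$
where $R_0(E)$ has the kernel $\frac i4H_0^{(1)}(\sqrt E|y-y'|)$ and continues across $E>0$. A null vector of $I-\mu R_0(\mu)w$ gives an outgoing solution of $(\Delta_y+\mu+\mu w)u=0$. This vanishes by Rellich's uniqueness theorem and unique continuation. Hence $R$, restricted to $B$, continues to a neighborhood of $(\mu,\mu)$. By compactness of the deformed part of $\Gamma$, (4) continues to a neighborhood of $\mu$.

For small $\mu$ with $\operatorname{Im}\mu\ge0$ we have $|\mu-\beta^2|\ge c(|\mu|+|\beta|^2)$ on $\Gamma$. Also $\|R_0(E)\|\le C(1+|\log|E||)$ on $L^2(B)$. So on the deformed part of $\Gamma$ we have $\|\mu R_0w\|\le1/2$ and $\|R\|\le C(1+|\log|\beta||)$, which is integrable. ∎

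By the analytic Fredholm theorem
$$T(\mu)=\mu p\,(I-\mu G(\mu)p)^{-1}$$
is meromorphic in $\mathcal U$, and $T(\mu)/\mu\to p$ in norm as $\mu\to0$ in $0\le\arg\mu<\pi$.

For real $\mu$ formula (4) defines $G(\mu)f$ on all of $\mathbb R^3$. The identity $R=R_0+\mu R_0wR$ shows that its integrand is bounded in $y$, uniformly near $\beta=0$. Hence we can pair it with $\phi_n$ under the integral sign. This replaces $R$ by $(\beta^2-\beta_n^2)^{-1}$. Taking residues we get (3), with
$$r_{nj}=\frac i{2\beta_n}\langle Te_j,e_n^+\rangle,\qquad t_{nj}=\delta_{nj}+\frac i{2\beta_n}\langle Te_j,e_n^-\rangle,$$
where $v^\pm(y,z)=v(y,\pm z)$.

From now on $p_1,p_2$ are two defects with the same data, and
$$\mathcal B(\mu)(u,v)=\langle (T_1(\mu)-T_2(\mu))u,v^\pm\rangle,$$
with the upper sign for reflection and the lower sign for transmission. By analytic continuation, agreement of the coefficients with indices $n,j$ on an interval implies
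$$\mathcal B(e_j,e_n)=0\quad\text{for all }\mu>\max(\mu_j,\mu_n). \tag{5}$$

Next we separate $\gamma$ from its logarithm. The series for the Bessel function $K_0$ gives
$$\frac1{2\pi}K_0(\gamma\rho)=\Big(s-\frac{\log\rho}{2\pi}\Big)J_0(\sqrt E\rho)+\Phi(E\rho^2), \tag{6}$$
where $\Phi$ is entire, $\Phi(0)=0$, and $E=-\gamma^2=-c_0e^{-4\pi s}$ with an absolute constant $c_0>0$.

Let $Y=H^1(B)$. Its dual $Y'$ consists of the elements of $H^{-1}(\mathbb R^2)$ supported in $\overline B$. For *arbitrary* $(E,s)\in\mathbb C^2$ the right side of (6), with $\rho=|y-y'|$, is a fundamental solution of $-\Delta_y-E$. It is the kernel of an entire family of symmetric operators $K(E,s):Y'\to Y$. We write $J(E)=\partial_sK$ for the operator with kernel $J_0(\sqrt E\rho)$.

Let $m\in Y'$ be the mean value over $\partial B$. Define $L_0:Y\to Y'$ by $\langle L_0u,v\rangle=\int_{\mathbb R^2}\nabla u\cdot\nabla v$, where $u$ and $v$ are extended as bounded harmonic functions outside $B$. For these extensions $u(\infty)=\langle m,u\rangle$. The solutions of $L_0u=\mu wu$ are the bounded solutions of (2).

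**Lemma 2.** *Near the origin of $\mathbb C^2$ there is a holomorphic family of symmetric operators $L(\sigma,\eta):Y\to Y'$, real for real $(\sigma,\eta)$, such that*
$$L(\sigma,\eta)=K(\sigma\eta,1/\sigma)^{-1}\ \text{ for }\sigma\ne0,\qquad L(\sigma,0)=L_0+\sigma\, m\otimes m,\qquad L(0,\eta)1=0 .$$

Proof: Let $\psi\in C_c^\infty(B)$ and $s>0$. Outside $B$ the potential $u=K(0,s)\psi$ is the sum of $(s-\frac1{2\pi}\log|y|)\langle\psi,1\rangle$ and a decaying harmonic function. So $\langle m,u\rangle=s\langle\psi,1\rangle$, and Green's formula gives $L_0u=\psi-\langle\psi,1\rangle m$. Hence $K(0,s)$ is the inverse of the coercive operator $L_0+s^{-1}m\otimes m$.

Now write $K(\sigma\eta,1/\sigma)=K_1+(\sigma^{-1}-1)\,1\otimes1$, where, with $E=\sigma\eta$,
$$K_1=K(E,0)+1\otimes1+\eta\,\frac{J(E)-J(0)}E .$$
This is entire in $(\sigma,\eta)$ and equals $K(0,1)$ when $\eta=0$. So $L_1=K_1^{-1}$ is holomorphic near the origin, and $L_11=m$ when $\eta=0$. The formula for the inverse of a rank one perturbation,
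$$L=L_1-\frac{(1-\sigma)\,L_11\otimes L_11}{\sigma+(1-\sigma)\langle L_11,1\rangle},$$
gives all the assertions. ∎

By an *eigenpair* of $L$ we mean a solution $(\mu,u)$, $u\neq 0$, of $Lu=\mu wu$. For small real $(\sigma,\eta)$ the operator $L+w$ is coercive, and the numbers $1/(1+\mu)$ are the nonzero eigenvalues of the compact self-adjoint operator $w^{1/2}(L+w)^{-1}w^{1/2}$ on $L^2(B)$.

The relation between $E$ and $s$ in (6) describes the curve
$$\mathcal C:\qquad \eta=-c_0\sigma^{-1}e^{-4\pi/\sigma},\quad\sigma>0 .$$
On $\mathcal C$ the eigenspaces of $L$ are spanned by the restrictions of those $\phi_j(\cdot,\mu)$ for which $\gamma_j(\mu)=\gamma$. Each $j$ contributes one eigenvalue, which tends to $\mu_j$ as $\sigma\to0$. Since $L\to L_0$, this confirms the description of the cutoffs in §1.

The curve $\mathcal C$ has the following property.

$(*)$ *A function holomorphic near the origin which vanishes on $\mathcal C$ vanishes identically.*

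Otherwise it has the form $\eta^NF(\sigma,\eta)$ with $F(\sigma,0)\not\equiv0$. But $F$ vanishes on $\mathcal C$, so $F(\sigma,0)=O(\sigma^{-1}e^{-4\pi/\sigma})$ as $\sigma\to0_+$, a contradiction.

We will use Rellich's theorem in the following form. For a real-analytic family of compact self-adjoint operators depending on one variable, each eigenspace with nonzero eigenvalue has a basis of eigenvectors which continue analytically, together with their eigenvalues, as long as these eigenvalues stay away from zero.

Let $Q=[-\epsilon,\epsilon]^2$ with $\epsilon$ small, and let $(\sigma,\eta)\in Q$. A real analytic branch of eigenpairs of $L(t\sigma,t\eta)$, $0\le t\le1$, satisfies
$$|\mu'|\int wu^2=|\langle (\partial_tL)u,u\rangle|\le C\epsilon\langle (L+w)u,u\rangle=C\epsilon(1+\mu)\int wu^2 .$$
Hence it extends to all of $[0,1]$, and for $\epsilon$ small enough
$$\mu(1)\ge\mu_1/2\quad\text{implies}\quad\mu(t)\ge\mu(1)/2\ \text{ on }[0,1]. \tag{7}$$
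Let $g(\mu)=\langle m,(L_0-\mu w)^{-1}m\rangle$. We fix $\epsilon\in(0,1)$ so that (7) holds, $\epsilon^2<\mu_1/4$ and $1+\epsilon g(3\mu_1/4)>0$. We put $s_0=1/\epsilon$, and fix $E_0\in(0,\epsilon^2)$ so that $K(E,s_0)$ is coercive on $Y'$ for $0\le E\le E_0$.

Let $f(\mu)$ be an $L^2(\Omega)$-valued function, meromorphic near a half-line $(\mu_*,\infty)$. We say that $f$ *annihilates* $v(\mu)$ if $\langle f(\mu),v(\mu)\rangle=0$ wherever both are defined on this half-line. We call $f$ *silent* on $(\mu_*,\infty)$ if it annihilates $e_j$ for all $j$ with $\mu_j>\mu_*$. Multiplication by a nonzero scalar holomorphic function does not affect these properties, so we may always remove the poles of $f$. We write
$$f[\mu,E,u]=\big\langle f(\mu),\,u(y)e^{iz\sqrt{\mu-E}}\big\rangle .$$
The next lemma makes the passage from guided modes to radiation modes.

**Lemma 3.** *Let $f$ be holomorphic near $(\mu_*,\infty)$ and silent there, where $\mu_*\ge\mu_1/4$. Suppose that*
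$$u=\mu K(E,s)wu,\qquad 0<E<E_0,\quad s\ge s_0,\quad \mu>2\mu_* .$$
*Then $f[\mu,E,u]=0$.*

Proof: *Step 1.* Let $\mu_c>\mu_*$ be a cutoff. For $\psi\in Y'$ put
$$\Psi(\sigma,\eta)=\frac1{2\pi i}\oint f\big[\lambda,\sigma\eta,(L(\sigma,\eta)-\lambda w)^{-1}\psi\big]\,d\lambda,$$
integrating over a small circle about $\mu_c$. This is holomorphic near the origin. For real $(\sigma,\eta)$ let $(\lambda_i,u_i)$ be the eigenpairs with $\lambda_i$ inside the circle, with the $u_i$ real and orthonormal for the weight $w$. The polar part of $(L-\lambda w)^{-1}$ there is $\sum u_i\otimes u_i/(\lambda_i-\lambda)$, so
$$\Psi=-\sum_if[\lambda_i,\sigma\eta,u_i]\,\langle\psi,u_i\rangle .$$
On $\mathcal C$, near the origin, these eigenpairs come from the modes with $\mu_j=\mu_c$, so $\Psi=0$ there. By $(*)$, $\Psi\equiv0$. Since $\psi$ is arbitrary and the $u_i$ are independent, $f[\lambda_i,\sigma\eta,u_i]=0$ for all $i$ and all small real $(\sigma,\eta)$.

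*Step 2.* Let $(\mu,u)$ be an eigenpair at any $(\sigma,\eta)\in Q$, with $\mu>2\mu_*$. By linearity we may assume that it is the endpoint of an analytic branch $(\mu(t),u(t))$ for $L(t\sigma,t\eta)$. By (7), $\mu(t)>\mu_*>\epsilon^2$. Hence $f[\mu(t),t^2\sigma\eta,u(t)]$ is analytic on $[0,1]$. It vanishes for small $t$ by Step 1 with $\mu_c=\mu(0)$, and so it vanishes at $t=1$.

*Step 3.* Fix $E\in(0,E_0)$. Step 2 proves the lemma for $s$ in the nondegenerate interval $[s_0,\epsilon/E]$. Since $J(E)\ge0$ and $K(E,s_0)$ is coercive, we have
$$0\le\partial_sK(E,s)\le CK(E,s)\qquad\text{for } s\ge s_0 .$$
So an analytic eigenvalue $\lambda(s)=1/\mu(s)$ of $w^{1/2}K(E,s)w^{1/2}$ satisfies $0\le\lambda'\le C\lambda$. When $s$ decreases from its given value to $s_0$, $\mu(s)$ therefore stays finite and does not decrease. Thus $f[\mu(s),E,u(s)]$ is analytic along the whole branch. It vanishes near $s_0$, hence everywhere. ∎

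## §3. Determination of the Generalized Scattering Data for Arbitrary Fibers

In this section we sort the solutions in Lemma 3 by their angular order as $E\to0$. This produces families which are meromorphic in $\mu$, so that the two arguments of $\mathcal B$ can be treated one after the other.

In polar coordinates let $h_0=J_0(\sqrt Er)$, and for $\ell\ge1$ let
$$h_\ell=\sqrt2\,E^{-\ell/2}J_\ell(\sqrt Er)\cos\ell\theta,\qquad h_{-\ell}=\sqrt2\,E^{-\ell/2}J_\ell(\sqrt Er)\sin\ell\theta .$$
Let $\mathfrak h=\ell^2(\mathbb Z)$. Then $H(E)a=\sum a_\nu h_\nu$ defines an entire family of bounded operators $\mathfrak h\to Y$. The operator $H(0)$ maps the finite sequences bijectively onto the harmonic polynomials. For $|E|<1$ the addition theorem for $J_0$ reads $J=HDH^t$, where $D(E)=\operatorname{diag}(E^{|\nu|})$. Define
$$U(\mu,E)=(I-\mu K(E,s_0)w)^{-1}H(E),\qquad M(\mu,E)=\mu H(E)^twU(\mu,E).$$
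The operator $M$ is symmetric. If $DMa=\lambda a$ with $\lambda\ne0$, and $u=Ua$, then $Ha=\lambda^{-1}\mu Jwu$. Hence
$$u=\mu K(E,s_0+1/\lambda)wu . \tag{8}$$

We first study $M(\mu)=M(\mu,0)$. With $A=w^{1/2}K(0,s_0)w^{1/2}\ge0$ and $\tilde H=w^{1/2}H(0)$ we have
$$M(\mu)=\tilde H^t\,\mu(I-\mu A)^{-1}\tilde H,\qquad M'(\mu)=U(\mu,0)^twU(\mu,0). \tag{9}$$
Since $\tilde H$ is injective on finite sequences, each finite principal block of $M(\mu)$ has positive definite imaginary part when $\operatorname{Im}\mu>0$.

Fix $\ell\ge0$. Split $\mathfrak h=\mathfrak h_<\oplus\mathfrak h_\ell\oplus\mathfrak h_>$ according as $|\nu|<\ell$, $|\nu|=\ell$ or $|\nu|>\ell$, with projections $\pi_<,\pi_\ell,\pi_>$. For $c\in\mathfrak h_\ell$ let $X_\ell(\mu)c$ be the element $a$ of $c+\mathfrak h_<$ with $\pi_<M(\mu)a=0$. The Schur complement
$$M_\ell(\mu)=\pi_\ell MX_\ell=X_\ell^tMX_\ell$$
is a scalar for $\ell=0$ and a $2\times2$ matrix otherwise. It is meromorphic in $\mathbb C$ and real symmetric on $\mathbb R$. Since $\pi_<MX_\ell=0$, we also have $M_\ell=X_\ell^*MX_\ell$ and $M_\ell'=X_\ell^tM'X_\ell$. In particular $M_\ell$ has positive definite imaginary part in the upper half-plane.

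**Lemma 4.** *i) For $\ell\ge1$, $M_\ell$ is positive definite on a subinterval of $(\mu_1/2,\mu_1)$.*

*ii) Let $\alpha(\mu)$ be either the trace of $M_\ell$, or an eigenvalue of $M_\ell$ which is meromorphic in all of $\mathbb C$. Then $\alpha$ takes positive values at arbitrarily large $\mu$.*

Proof: Put $L_\epsilon=K(0,s_0)^{-1}=L_0+\epsilon\,m\otimes m$. If $h=H(0)a$ and $u=U(\mu,0)a$, then
$$L_\epsilon(u-h)=\mu wu . \tag{10}$$

i) For $h=1$ this says $(L_0-\mu w)u=\kappa m$, with $\kappa=\epsilon(1-\langle m,u\rangle)=\epsilon(1-\kappa g)$. Pairing with $1$ gives $M_0=\mu\int wu=-\kappa$. Thus
$$M_0(\mu)=-\frac{\epsilon}{1+\epsilon g(\mu)}, \tag{11}$$
which is negative near $3\mu_1/4$. Since $L_\epsilon\ge L_0$, the min-max principle shows that the second eigenvalue of $A$ is at most $1/\mu_1$. By (9), for $0<\mu<\mu_1$ the form $M(\mu)$ is not negative definite on any plane. For $\ell\ge1$ the range of $X_\ell$ is $M$-orthogonal to $\mathfrak h_0$. Hence $M_\ell\ge0$ near $3\mu_1/4$, apart from poles. Since $\det M_\ell\not\equiv0$, this proves i).

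ii) Let $\mu=-\tau<0$, and put $q_\tau(a)=-\langle M(-\tau)a,a\rangle$ for real $a\in\mathfrak h_<\oplus\mathfrak h_\ell$. By (9) this form is positive definite and increases with $\tau$. By (10),
$$q_\tau(a)=-\langle L_\epsilon(u-h),h\rangle=\langle L_\epsilon(u-h),u-h\rangle+\tau\int wu^2 ,$$
so the Cauchy–Schwarz inequality gives $q_\tau(a)\le\langle L_\epsilon h,h\rangle$. If $c\in\mathfrak h_\ell$ is a real unit vector, then $a=X_\ell(-\tau)c$ minimizes $q_\tau$ on $c+\mathfrak h_<$. Hence
$$q_1(a)\le q_\tau(a)\le q_\tau(c)\le C\qquad\text{for }\tau\ge1 .$$
So $X_\ell$ and $M_\ell$ have no negative poles and are bounded as $\tau\to\infty$.

The function $\alpha$ maps the upper half-plane into itself and is real on $\mathbb R$. Its poles are therefore real and simple, and $\alpha$ is positive just to the left of each. It suffices to show that there are infinitely many. If there were not, the Herglotz representation would show that $\alpha$ is rational. Being bounded at $-\infty$, it would satisfy $\alpha'(-\tau)=O(\tau^{-2})$.

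Let $c$ be any real unit vector in the case of the trace, and a real analytic unit eigenvector for $\alpha$ in the other case. With $a=X_\ell(-\tau)c$, (9) gives
$$\int wu^2=\langle M_\ell'(-\tau)c,c\rangle\le\alpha'(-\tau)=O(\tau^{-2}).$$
Along a sequence $\tau\to\infty$, then, $\tau w^{1/2}u$ converges weakly in $L^2$ to some $\psi$, and $h$ converges to a harmonic polynomial $h_\infty$. This polynomial is nonzero because $\pi_\ell a=c$. By (10), $u$ converges weakly in $H^2(B)$ to
$$u_\infty=h_\infty-K(0,s_0)w^{1/2}\psi ,$$
and $w^{1/2}u_\infty=0$. The Laplacian of an $H^2$ function vanishes almost everywhere on its zero set. So $w^{1/2}\psi=\Delta u_\infty$ vanishes on $\{w>0\}$, and hence everywhere. Thus $h_\infty=u_\infty$ vanishes on a set of positive measure, a contradiction. ∎

Now let $E$ vary. We look for $X:\mathfrak h_\ell\to\mathfrak h$ with $\pi_\ell X=I$, and a matrix $\Lambda$ on $\mathfrak h_\ell$, such that
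$$D(E)M(\mu,E)X=E^\ell X\Lambda . \tag{12}$$
It is enough to solve
$$\pi_<MX=(E^\ell D^{-1}\pi_<)X\Lambda,\qquad \pi_\ell MX=\Lambda,\qquad \pi_>X\Lambda=(E^{-\ell}D\pi_>)MX .$$
The operators in parentheses are holomorphic in $|E|<1$ and vanish at $E=0$. So $X=X_\ell(\mu)$, $\Lambda=M_\ell(\mu)$ is a solution at $E=0$. The linearization there is
$$(\dot X,\dot\Lambda)\mapsto(\pi_<M\dot X,\ \pi_\ell M\dot X-\dot\Lambda,\ \pi_>\dot XM_\ell),\qquad \pi_\ell\dot X=0 .$$
Let $Z_\ell\subset\mathbb R$ be the discrete set where $M(\mu)$ has a pole, or where $\pi_<M(\mu)|_{\mathfrak h_<}$ or $M_\ell(\mu)$ is singular. Off $Z_\ell$ one inverts the linearization by solving for $\pi_>\dot X$, $\pi_<\dot X$ and $\dot\Lambda$ in that order. The inverse is meromorphic in $\mu\in\mathbb C$.

The implicit function theorem now gives solutions $X_\ell(\mu,E)$ and $\Lambda_\ell(\mu,E)$ of (12), holomorphic near $(\mathbb C\setminus Z_\ell)\times\{0\}$. Differentiating the equations repeatedly in $E$ shows that their Taylor coefficients at $E=0$ are meromorphic in all of $\mathbb C$.

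For real $\mu\notin Z_\ell$ and small $E>0$, the matrix $\Lambda_\ell$ is diagonalizable with real eigenvalues. Indeed, by (12) the map $D^{1/2}MX_\ell$ is injective and intertwines $E^\ell\Lambda_\ell$ with the self-adjoint operator $D^{1/2}MD^{1/2}$.

We define the *generalized modes* of order $\ell$ by
$$V_\ell(\mu,E)=e^{iz\sqrt{\mu-E}}\,U(\mu,E)X_\ell(\mu,E):\ \mathfrak h_\ell\to L^2(\Omega).$$
Let $\mathcal V_\ell$ be the set of functions $\mu\mapsto\partial_E^NV_\ell(\mu,0)c$, with $N\ge0$ and $c\in\mathfrak h_\ell$, and let $\mathcal V=\bigcup_\ell\mathcal V_\ell$. These functions are meromorphic in $\mathcal U$ and grow at most like a power of $1/|\mu|$ at $\mu=0$. Our aim is to prove
$$\mathcal B(v,v')=0\ \text{ in }\mathcal U\quad\text{for all }v,v'\in\mathcal V. \tag{13}$$

Lemma 3 applies only to positive eigenvalues of $DM$, so we have to separate the two eigenvalues of $\Lambda_\ell$. For $\ell\ge1$ let $d(\mu,E)=(\operatorname{tr}\Lambda_\ell)^2-4\det\Lambda_\ell$ and $d(\mu)=d(\mu,0)$.

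Case 1: $\ell=0$ or $d(\mu)\equiv0$. Then $M_\ell=\alpha(\mu)I$, and we put $\Pi=I$.

Case 2: $d(\mu)\not\equiv0$. Since $d(\mu)\ge0$ on $\mathbb R$, its real zeros and poles have even order, and it has a meromorphic square root near $\mathbb R$. We then have two eigenvalues of $M_\ell$ and corresponding spectral projections of $\Lambda_\ell$,
$$\alpha=\tfrac12\big(\operatorname{tr}M_\ell\pm\sqrt{d(\mu)}\big),\qquad \Pi=\tfrac12I\pm\frac{\Lambda_\ell-\frac12(\operatorname{tr}\Lambda_\ell)I}{\sqrt{d(\mu,E)}} .$$
The Taylor coefficients in $E$ of $\Pi-\frac12I$ are products of $\sqrt{d(\mu)}$ with functions meromorphic in $\mathbb C$.

In both cases we call $\alpha$ a *branch* of $M_\ell$. We define $\mathcal V_\alpha$ like $\mathcal V_\ell$, with $V_\ell\Pi$ in place of $V_\ell$. Its elements are meromorphic near $(0,\infty)$.

**Lemma 5.** *Let $f$ be silent on $(\mu_*,\infty)$, where $\mu_*\ge\mu_1/4$. If the branch $\alpha$ is positive somewhere in $(2\mu_*,\infty)$, then $f$ annihilates $\mathcal V_\alpha$. If $\mu_*=\mu_1/4$, then $f$ annihilates all of $\mathcal V$.*

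Proof: Take $\mu>2\mu_*$ in an interval where $\alpha>0$, avoiding $Z_\ell$ and, in Case 2, the zeros of $d$. For small $E>0$ the range of $X_\ell\Pi$ is spanned by eigenvectors of $DM$ with positive eigenvalues. By (8) and Lemma 3, $\langle f,V_\ell\Pi c\rangle=0$ for these $E$. So all the Taylor coefficients at $E=0$ vanish on our interval. Being meromorphic, they vanish on $(\mu_*,\infty)$.

When $\mu_*=\mu_1/4$ this applies to every branch, by Lemma 4 i) for $\ell\ge1$ and by Lemma 4 ii) for $\ell=0$. The projections $\Pi$ for a given $\ell$ add up to $I$. ∎

**Lemma 6.** *If (5) holds for all $j$ and $n$, then (13) holds.*

Proof: Let $\alpha$ be a branch which is positive at arbitrarily large $\mu$, and let $v\in\mathcal V_\alpha$. For each $n\ge1$ the functional $\mathcal B(\cdot,e_n)$ is silent on $(\mu_n,\infty)$. By Lemma 5, $\mathcal B(v,e_n)=0$ there. This says that $\mathcal B(v,\cdot)$ is silent on $(\mu_1/4,\infty)$. Applying Lemma 5 again,
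$$\mathcal B(v,v')=0\quad\text{for all }v\in\mathcal V_\alpha,\ v'\in\mathcal V. \tag{14}$$

Now fix $\ell$. If the branches of $M_\ell$ are meromorphic in $\mathbb C$, then (14) holds for each of them by Lemma 4 ii). This gives (13) for $v\in\mathcal V_\ell$.

Otherwise we are in Case 2, and $d$ has a zero of odd order, which by symmetry we may take in the upper half-plane. By Lemma 4 ii), applied to the trace, (14) holds for at least one of the two branches. For $v=\partial_E^N(V_\ell\Pi)(\mu,0)c$ it has the form $F_0\pm\sqrt d\,F_1=0$, where $F_0,F_1$ are meromorphic in $\mathcal U$ and
$$F_0=\tfrac12\mathcal B\big(\partial_E^NV_\ell(\mu,0)c,\,v'\big).$$
Hence $F_0^2=dF_1^2$ in $\mathcal U$. Comparing orders at the odd zero of $d$, we get $F_0\equiv0$. ∎

## §4. Determination of the Generalized Scattering Data for Generic Fibers

Condition (G) says that $\langle m,u\rangle\ne0$ for every eigenpair $(\mu,u)$ of $L_0$. It implies that all cutoffs are simple and that each is a pole of $g$. We will show that every guided mode is then a continuation of the single family $V_0$.

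**Lemma 7.** *Assume (G).*

*i) Let $f$ be meromorphic near $(\mu_*,\infty)$, and let $\mu_j>\mu_*\ge0$. Then $f$ annihilates $e_j$ if and only if it annihilates $\mathcal V_0$.*

*ii) Let $f$ be meromorphic in $\mathcal U$, and $O(|\mu|^{-N})$ for some $N$ as $\mu\to0$ in $0\le\arg\mu<\pi$. If $f$ annihilates $e_0$, then it annihilates $\mathcal V_0$.*

Proof: For small complex $(\sigma,\eta)$, $L(\sigma,\eta)$ has exactly one eigenvalue $\mu(\sigma,\eta)$ near $\mu_j$. It is simple and holomorphic, with a holomorphic eigenfunction $u(\sigma,\eta)$. Put
$$F(\sigma,\eta)=f[\mu(\sigma,\eta),\sigma\eta,u(\sigma,\eta)].$$

i) We may assume that $f$ has no poles. By $(*)$, $f$ annihilates $e_j$ if and only if $F\equiv0$.

Choose $\tilde\mu>\mu_j$ close to $\mu_j$ and outside $Z_0$. For $(\mu,E)$ near $(\tilde\mu,0)$, (8) shows that the nonzero function $u=UX_0$ solves $u=\mu K(E,s)wu$ with $s=s_0+1/\Lambda_0(\mu,E)$. By (11), $s=-g(\mu)$ when $E=0$, and $|g(\tilde\mu)|$ is as large as we please. Hence $(\sigma,\eta)=(1/s,Es)$ is close to the origin. It follows that $\mu=\mu(\sigma,\eta)$ and that $UX_0$ is a nonzero multiple of $u(\sigma,\eta)$.

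Since also $E=\sigma\eta$, the map $(\mu,E)\mapsto(\sigma,\eta)$ has a holomorphic left inverse, and so it is open. Therefore $F\equiv0$ if and only if $\langle f,V_0\rangle$ vanishes near $(\tilde\mu,0)$, that is, if and only if $f$ annihilates $\mathcal V_0$.

ii) Now $j=0$. Multiplying $f$ by a power of $\mu$, we may assume it is bounded near $0$. By Lemma 2, $\mu(0,\eta)=0$ and $\partial_\sigma\mu(0,0)=1/\int w$. So we can use $(\mu,\eta)$ as coordinates, and $\sigma/\mu$ is holomorphic. Writing
$$\sqrt{\mu-E}=\sqrt\mu\,\sqrt{1-\eta\sigma/\mu},$$
we see that $F$ is bounded and holomorphic for $|\eta|<\delta$, $0<|\mu|<\delta$, $0\le\arg\mu<\pi$.

Suppose that $F\not\equiv0$, and let $F_*(\mu)$ be its first nonzero Taylor coefficient in $\eta$. On $\mathcal C$ we have $F=0$ and $0<|\eta|\le Ce^{-c/\mu}$. Hence $|F_*(\mu)|\le Ce^{-c/\mu}$ for small $\mu>0$. But the logarithm of the modulus of a nonzero bounded holomorphic function in a half-disk is locally integrable on the open diameter. This contradiction shows that $F\equiv0$, and we conclude as in i). ∎

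**Lemma 8.** *Assume (G). If (5) holds for one pair $j\ne n$, then (13) holds.*

Proof: Transposing $\mathcal B$ if necessary, we may assume $\mu_j>\mu_n$. The functional $\mathcal B(\cdot,e_n)$ is meromorphic near $(\mu_n,\infty)$ and annihilates $e_j$. By Lemma 7 i), $\mathcal B(v,e_n)=0$ for all $v\in\mathcal V_0$.

Fix $v\in\mathcal V_0$. Then $\mathcal B(v,\cdot)$ annihilates $e_n$, and so it annihilates $\mathcal V_0$. This follows from Lemma 7 i) when $n\ge1$, and from Lemma 1 and Lemma 7 ii) when $n=0$. By Lemma 7 i) it annihilates every $e_i$ with $i\ge1$. By Lemma 5 it annihilates $\mathcal V$.

Finally fix $v'\in\mathcal V$. We have shown that $\mathcal B(\cdot,v')$ annihilates $\mathcal V_0$. By Lemma 7 i) and Lemma 5 once more, it annihilates $\mathcal V$. ∎

It remains to show that (G) is generic. We may assume $\overline O\subset B$. The profiles for which $\mu_1,\dots,\mu_N$ are simple, with $\langle m,u\rangle\neq0$ for their eigenfunctions, form an open set. By Baire's theorem it suffices to show that this set is dense. We use perturbations $w+t\dot w$ with real $\dot w\in C_c^\infty(O)$. By unique continuation, a product of two nonzero solutions of (2) in $B$ does not vanish identically in $O$.

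Suppose that a cutoff $\mu$ is multiple, with real $w$-orthonormal eigenfunctions $u_1,u_2,\dots$. Choose $\dot w$ with $\int\dot wu_1u_2\ne0$. The first order perturbation matrix $\big(-\mu\int\dot wu_iu_{i'}\big)$ is then not scalar, so the cutoff splits for small $t\neq0$.

Suppose next that $\mu$ is simple and $\langle m,u\rangle=0$. Then we can solve $(L_0-\mu w)q=m$ with $\int wqu=0$. Since $m$ is supported on $\partial B$, $q$ is a nonzero solution of (2) in $B$. Differentiating the eigenvalue equation and pairing with $q$ gives
$$\frac d{dt}\langle m,u\rangle\Big|_{t=0}=\mu\int\dot w\,uq ,$$
which is nonzero for a suitable $\dot w$. Finitely many arbitrarily small perturbations of these two kinds prove the density.

## §5. Reduction to the linearized inverse problem

By Lemmas 6 and 8, the hypotheses of either theorem imply (13). We now show that (13) implies $p_1=p_2$.

Fix $\mu=i\tau$ with $\tau>0$ so small that $T_1,T_2$ are regular at $\mu$ and $\|\mu K(E,s_0)w\|<1$ for $|E|\le2$. For $a\in\mathfrak h$ the function
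$$W(\mu,\beta)a=e^{i\beta z}U(\mu,\mu-\beta^2)a$$
is then holomorphic in $|\beta|<1$.

Suppose that $f\in L^2(\Omega)$ satisfies $\langle f,v(\mu)\rangle=0$ for all $v\in\mathcal V$. Define functionals on $\mathfrak h$ by
$$\varphi(E)a=\langle f,W(\mu,\sqrt{\mu-E})a\rangle .$$
For each $\ell$ we have $\varphi(E)X_\ell(\mu,E)=0$ near $E=0$. If $\varphi$ had a first nonzero Taylor coefficient, this coefficient would vanish on the ranges of all the $X_\ell(\mu)$. These ranges span the finite sequences, because $X_\ell(\mu)c\in c+\mathfrak h_<$. Hence $\varphi\equiv0$. By analytic continuation $\langle f,W(\mu,\beta)a\rangle=0$ for all $|\beta|<1$.

Applying this to each argument of $\mathcal B$ in turn, we obtain from (13)
$$\big\langle (T_1(\mu)-T_2(\mu))W(\mu,\beta)a,\ W(\mu,\beta')a'\big\rangle=0$$
for all $a,a'\in\mathfrak h$ and $|\beta|,|\beta'|<1$. In the case of transmission we have replaced $\beta'$ by $-\beta'$. Dividing by $\mu$ and letting $\tau\to0$ gives
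$$\int_\Omega(p_1-p_2)\,\big(H(-\beta^2)a\big)\big(H(-\beta'^2)a'\big)\,e^{i(\beta+\beta')z}\,dy\,dz=0 .$$

For $\xi\in\mathbb R^2$ with $|\xi|<1$, the Jacobi–Anger expansion gives $e^{i\xi\cdot y}=H(|\xi|^2)a$ with $|a_\nu|\le\sqrt2\,|\xi|^{|\nu|}$, so that $a\in\mathfrak h$. Taking $\beta=i|\xi|$ and $\beta'=i|\xi'|$, we find
$$\int_\Omega(p_1-p_2)\,e^{i(\xi+\xi')\cdot y-(|\xi|+|\xi'|)z}\,dy\,dz=0,\qquad |\xi|,|\xi'|<1 .$$
The points $(\xi+\xi',|\xi|+|\xi'|)$ fill a set with nonempty interior in $\mathbb R^3$. Thus the Fourier–Laplace transform of $p_1-p_2$, which is entire, vanishes on an open subset of $\mathbb R^2\times i\mathbb R$. Hence $p_1=p_2$, and Theorems 1 and 2 are proved. ∎
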